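# Exact Breathing Modes and an Anomaly-Free Quantization of the Gross–Pitaevskii Theory in 2D

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SO(2,1) symmetry behind the universal breathing mode of a 2D condensate is broken when the contact interaction is quantized. We show that this anomaly can be removed exactly. Bosons with pair potential $\alpha^2/r^2$ and short-distance behavior $r^\alpha$, where $\alpha=\gamma/N$ has either sign, keep the symmetry at finite $N$. We prove that their low-energy states are described at large $N$ by the Gross–Pitaevskii theory with the *local* coupling $2\pi\alpha$. On the attractive side the quantum theory exists up to the Townes threshold and collapses beyond it. Pulsating Gross–Pitaevskii solutions of any amplitude describe the many-body evolution with an error that vanishes uniformly for all times.

---

The breathing mode of a harmonically trapped 2D gas has become a standard test of scale invariance. Pitaevskii and Rosch [1] traced its frequency $2\omega_0$ to an SO(2,1) symmetry, present in the Gross–Pitaevskii (GP) equation [2] and in the quantum gas with a $1/r^2$ interaction. They applied the symmetry also to the quantum gas with a contact interaction, with the reservation that the ultraviolet cutoff introduces a length. Olshanii, Perrin and Lorent [3] identified this effect as a quantum anomaly that shifts the frequency, and such a shift has been observed for fermions [4].

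The rigorous derivations of the 2D GP theory all start, as far as we know, from interactions that contain a length. This applies to the ground state [5], to the dynamics on bounded time intervals [6], and to attractive forces [7]. The attractive point interaction contains a length as well [8]. In these models the symmetry appears only at $N=\infty$. The $1/r^2$ gas has no anomaly, and its resemblance to the contact gas has been noted [1,9], but the two have been treated as different systems.

Here we prove that the local GP theory is the large-$N$ limit of a weakly coupled $1/r^2$ gas. The symmetry of [1] then holds exactly in a quantum theory of the condensate, for repulsion and for attraction up to a sharp threshold. The closest earlier results concern anyons, where a pair factor $r^\alpha$ also generates a quartic term [10,11], but the limit there contains a gauge field.

The mechanism is already visible for two particles. We put $\hbar=m=1$, so the relative motion is governed by $-\Delta+\alpha^2/r^2$. For a radial zero-energy solution $f$, the contact coupling seen at distance $r$ is $g=2\pi rf'/f$. It obeys
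$$r\,\frac{dg}{dr}=2\pi\alpha^2-\frac{g^2}{2\pi}. \tag{1}$$
Without the tail every nonzero $g$ runs, which is the anomaly. With the tail there is a fixed point $f=r^\alpha$, $g=2\pi\alpha$, for either sign of $\alpha$. Such fixed points are well known [12]. For two bosons with an isotropic potential they are the only scale-invariant self-adjoint choices [13]. The point is that $g$ is of first order in $\alpha$ and the tail of second order. For $\alpha\sim1/N$ one can therefore hope that the tail protects the symmetry and yet disappears from the limit.

We now define the $N$-body problem. Let $r_{ij}=|x_i-x_j|$, $K(x)=x/|x|^2$ and $K_{ij}=K(x_i-x_j)$. The symbol $\sum'$ denotes a sum over ordered triples of distinct indices. The Hamiltonian is
$$H=H_0+\tfrac12\omega_0^2I,\qquad H_0=-\tfrac12\sum_i\Delta_i+\sum_{i<j}\frac{\alpha^2}{r_{ij}^2},\qquad I=\sum_i|x_i|^2, \tag{2}$$
with $\alpha=\gamma/N$. To impose the boundary condition we write $\Psi=F\Phi$ with $F=\prod_{i<j}r_{ij}^\alpha$. We call $\Psi$ *regular* if $\Phi$ is symmetric, Lipschitz and compactly supported. Away from collisions
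$$\frac{\Delta F}{2F}=\sum_{i<j}\frac{\alpha^2}{r_{ij}^2}+\frac{\alpha^2}{2}W,\qquad W={\sum}'K_{ij}\cdot K_{ik}.$$
Accordingly $H_0$ and $H$ are defined by the following forms on regular states:
$$q_0=q_F-\frac{\alpha^2}{2}\langle W\rangle,\qquad q_F=\frac12\int F^2|\nabla\Phi|^2,\qquad q=q_0+\tfrac12\omega_0^2\langle I\rangle. \tag{3}$$
The function $W$ is the sum of the inverse squared circumradii of all triangles of particles [14], so $W\ge0$. For $\alpha>0$, cutting $\Phi$ off at $r_{ij}<r$ costs only $O(r^{2\alpha})$, and (3) gives the usual Friedrichs extension.

The GP functional with coupling $2\pi\alpha$ is
$$\mathcal E(u)=\int\Big(\tfrac12|\nabla u|^2+\tfrac12\omega_0^2|x|^2|u|^2+\pi\gamma|u|^4\Big),\qquad\|u\|_2=1. \tag{4}$$
Let $w$ be the Townes profile, the positive decaying solution of $\Delta w-w+w^3=0$. For normalized $u$ one has [15]
$$\|\nabla u\|_2^2\ge2\pi\gamma_*\|u\|_4^4,\qquad\gamma_*=\frac{\|w\|_2^2}{4\pi}\approx0.931, \tag{5}$$
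with equality for $u\propto w$. For $\gamma>-\gamma_*$ the minimum $e_\gamma$ of (4) is attained by smooth decaying functions. For $\gamma\ge0$ the minimizer is positive and unique up to a phase [5,16].

Our results are the following. Throughout, $\gamma$ lies in a fixed compact subinterval of $(-1,\infty)$, $N$ is large, and $\varepsilon=N^{-1/10}$. Constants $C,c>0$ do not depend on $N$, on the state or on time. In (iii) and (iv) they may depend on $\gamma$.

**(i)** If $\gamma\ge-\gamma_*+C\varepsilon$, then $q_0$ is nonnegative and closable, so $H$ is a self-adjoint operator. If $\gamma\le-\gamma_*-C\ln N/N$, then $q_0$ is unbounded below.

**(ii)** In the stable case the SO(2,1) symmetry is exact. The whole spectrum of $H$ consists of ladders
$$E_{\nu,k}=\omega_0(1+\sigma_\nu+2k),\qquad\sigma_\nu\ge0,\quad k=0,1,2,\dots \tag{6}$$

**(iii)** For fixed $\gamma>-\gamma_*$ the ground state energy $E_N$ satisfies
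$$-C\varepsilon\le E_N/N-e_\gamma\le C\ln N/N. \tag{7}$$
Let $\Psi$ be any normalized state with energy at most $N(e_\gamma+\zeta)$, $0\le\zeta\le1$. Let $\Gamma$ be its one-particle density matrix, of trace one. For $\gamma\ge0$, with $u$ the GP minimizer,
$$1-\langle u,\Gamma u\rangle\le C(\zeta+\varepsilon). \tag{8}$$
For $\gamma<0$, the trace distance from $\Gamma$ to the mixtures of projectors onto GP minimizers tends to zero as $\zeta\to0$, $N\to\infty$.

**(iv)** Let the trap have a time-dependent frequency $\Omega(t)$, with $\Omega^2$ real and continuous. Take any positive solution of $\ddot\lambda+\Omega^2\lambda=\omega_0^2/\lambda^3$ and put
$$(U_tu)(x)=\lambda^{-1}e^{i\dot\lambda|x|^2/2\lambda}\,u(x/\lambda). \tag{9}$$
Start the gas in $U_0^{\otimes N}\Psi$, with $\Psi$ as in (iii). Then the condensation estimates of (iii) hold for all $t$, with the same errors, when each minimizer $u$ is replaced by the GP solution $U_tu$.

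To prove these statements we first separate short distances from long ones. For a length $s$ let
$$k_s(x)=K(x)e^{-|x|^2/s^2},\qquad\eta_s(x)=\frac{e^{-|x|^2/s^2}}{\pi s^2},\qquad f_s(x)=\exp\Big(-\alpha\int_{|x|/s}^\infty e^{-z^2}\frac{dz}{z}\Big).$$
Then $\operatorname{div}(K-k_s)=2\pi\eta_s$ and $\nabla\ln f_s=\alpha k_s$. The product $F_s=\prod_{i<j}f_s(x_i-x_j)$ equals $F$ times a smooth positive function.

Integrals over $F_s^2$ are controlled by Finner's inequality [17]. It states that if each of several independent variables enters at most $N$ of the nonnegative functions $g_a$, then $\mathsf E\prod_ag_a\le\prod_a(\mathsf E\,g_a^N)^{1/N}$. Fix up to four particles, and let the others be independent with a bounded probability density $\rho$. Since $\gamma>-1$, we have $\int|f_s^{2N}-1|\le Cs^2$ and $\int|\ln f_s|\le Cs^2/N$. Finner's and Jensen's inequalities therefore give
$$e^{-CNs^2}\le\mathsf E\prod f_s^2(x_i-x_j)\le e^{CNs^2}, \tag{10}$$
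where the product omits the pairs in which both particles are fixed. In particular $F^2/(r_{ij}r_{kl})$ is locally integrable for any two different pairs. This justifies the integrations by parts below.

Put $A_i=\alpha\sum_{j\ne i}k_s(x_i-x_j)$, $D_i=\nabla_i-A_i$ and $B_i=\alpha\sum_{j\ne i}K_{ij}-A_i$. Then $F\nabla_i\Phi=(D_i-B_i)\Psi$, and
$$\nabla_i|\Psi|^2=2\operatorname{Re}\overline\Psi D_i\Psi+2A_i|\Psi|^2. \tag{11}$$
Integrating the cross term by parts we get
$$\int F^2|\nabla_i\Phi|^2=\|D_i\Psi\|^2+\big\langle\operatorname{div}_iB_i+|A_i+B_i|^2-|A_i|^2\big\rangle.$$
With $k_{ij}=k_s(x_i-x_j)$, Eq. (3) becomes the exact identity
$$q_0=\tfrac12\sum_i\|D_i\Psi\|^2+\Big\langle\sum_{i<j}\big[2\pi\alpha\,\eta_s(x_i-x_j)+\alpha^2(|K_{ij}|^2-|k_{ij}|^2)\big]-\frac{\alpha^2}{2}{\sum}'k_{ij}\cdot k_{ik}\Big\rangle. \tag{12}$$
The contact interaction $2\pi\alpha\,\eta_s$ is now explicit.

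For an upper bound take $\Psi=F_su^{\otimes N}$ with $s=1/N$ and normalized $u\in C_c^\infty$. Then $D_i\Psi=F_s\nabla_iu^{\otimes N}$. By (10) with $\rho=|u|^2$, integrating out the particles that do not appear in a given term produces a factor $1+O(1/N)$. The contact term of (12) is therefore $N\pi\gamma\int\rho^2+O(1)$. The tail contributes $O(\alpha^2N^2\ln N)=O(\ln N)$, and the three-body term contributes $O(\alpha^2N^3s^2)=O(1/N)$. Hence
$$\frac{q[\Psi]}{N\|\Psi\|^2}=\mathcal E(u)+O\Big(\frac{\ln N}{N}\Big). \tag{13}$$
The error depends on $u$ only through $\|u\|_\infty$, $\|\nabla u\|_2$ and $\|xu\|_2$. Approximating a minimizer gives the upper bound in (7). Approximating $w/\|w\|_2$ with $\omega_0=0$ gives a state with $q_0<0$ whenever $\gamma\le-\gamma_*-C\ln N/N$. Since $q_0$ scales as an inverse squared length, it is then unbounded below. This is the second half of (i).

The lower bound is harder, because the particles can cluster on any scale. Set $n=\lfloor N^{3/5}\rfloor$ and $\kappa=n/N\simeq\varepsilon^4$. We begin with a normalized regular state that is *dilute at scale $s$*: on its support, every closed disc of radius $s$ contains at most $n$ particles. With $\theta_{ij}=e^{-r_{ij}/s}$ define
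$$J=\|D_1\Psi\|^2,\qquad P=\frac1{N^2}\Big\langle\sum_{i,j}\eta_s(x_i-x_j)\Big\rangle,\qquad T=\Big\langle{\sum}'\frac{\theta_{ij}\theta_{ik}}{r_{ij}r_{ik}}\Big\rangle.$$
The sum in $P$ includes $i=j$. The tail term in (12) is nonnegative, and $|k_{ij}|\le C\theta_{ij}/r_{ij}$. Thus
$$\frac{q_0}{N}\ge\frac J2+\pi\gamma P-\frac{C}{Ns^2}-\frac{CT}{N^3}. \tag{14}$$

Divide the plane into squares of side $s$, with occupation numbers $n_a\le n$. Summing over squares gives
$$\sum_je^{-|x-x_j|/s}\le Cn,\qquad\sum_{i,j}\theta_{ij}\le C\sum_an_a^2\le Cs^2\sum_{i,j}\eta_s(x_i-x_j). \tag{15}$$
We need three estimates for dilute states.

The first estimate shows that $J$ acts like an ordinary kinetic energy. Fix $Y=(x_2,\dots,x_N)$ and let $\psi=\Psi(\cdot,Y)/\|\Psi(\cdot,Y)\|_2$. Write $\mathsf E_Y$ for the average over the marginal distribution of $Y$, and put $J_\psi=\|(\nabla-A_1)\psi\|_2^2$. Then $J=\mathsf E_YJ_\psi$, and $\psi\in L^4$ for almost every $Y$.

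Let $M(x)=\sup_rr^{-2}\,\#\{j\ge2:|x-x_j|\le r\}$. Following Hedberg [18], split the sum defining $A_1$ at a distance $r$. By (15), $|A_1|\le C|\alpha|(rM+n/r)$, and the best $r$ gives $|A_1|\le C|\alpha|\sqrt{nM}$. The Hardy–Littlewood inequality states that $|\{M>z\}|\le CN/z$. Therefore the weak $L^2$ norm of $A_1$ is at most $C\sqrt\kappa\le C\varepsilon^2$.

We use the Hölder and Young inequalities for Lorentz spaces [19]. The first gives $\|A_1\psi\|_{L^{4/3,4}}\le C\varepsilon^2\|\psi\|_4$. By the second, convolution with $|x|^{-1}$ maps $L^{4/3,4}$ into $L^4$, and convolution with an $L^{4/3}$ function maps it into $L^2$. Let $\psi_b=\eta_b*\psi$, so that $\psi-\psi_b=k_b*\nabla\psi/2\pi$. Insert $\nabla\psi=(\nabla-A_1)\psi+A_1\psi$ and use $\|k_b\|_1=Cb$, $\|k_b\|_{4/3}=Cb^{1/2}$ and $\|\eta_b\|_{4/3}=Cb^{-1/2}$. This yields
$$\begin{aligned}
\|\psi-\psi_b\|_4&\le Cb^{1/2}J_\psi^{1/2}+C\varepsilon^2\|\psi\|_4,\\
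\|\psi-\psi_b\|_2&\le CbJ_\psi^{1/2}+C\varepsilon^2b^{1/2}\|\psi\|_4,\\
\|\nabla\psi_b\|_2&\le J_\psi^{1/2}+C\varepsilon^2b^{-1/2}\|\psi\|_4.
\end{aligned}$$
Since $\|\psi_b\|_4\le Cb^{-1/2}$, optimizing the first line over $b$ gives $\|\psi\|_4^4\le CJ_\psi$.

Now choose $b=\varepsilon^2J_\psi^{-1/2}$ and $\varphi=\psi_b/\|\psi_b\|_2$. Jensen's inequality gives $\|x\psi_b\|_2^2\le\|x\psi\|_2^2+b^2$. Moreover $1/J_\psi\le C\|\psi\|_4^{-4}\le C\|x\psi\|_2^2$, because half of the norm lies within the radius $\sqrt2\|x\psi\|_2$. We have thus found a normalized $\varphi$ with
$$\begin{gathered}
\|\nabla\varphi\|_2^2\le(1+C\varepsilon)J_\psi,\qquad\|x\varphi\|_2^2\le(1+C\varepsilon)\|x\psi\|_2^2,\\
\|\psi-\varphi\|_2\le C\varepsilon^2,\qquad\big|\|\psi\|_4^4-\|\varphi\|_4^4\big|\le C\varepsilon J_\psi.
\end{gathered}\tag{16}$$

The second estimate concerns $P$. The pairing $(f,g)=\int f\,(\eta_s*g)$ is positive definite. Let $m_Y=(N-1)^{-1}\sum_{j\ge2}\delta_{x_j}$ and $P'=\langle\eta_s(x_1-x_2)\rangle$. By permutation symmetry,
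$$\mathsf E_Y(|\psi|^2,m_Y)=P',\qquad\mathsf E_Y(m_Y,m_Y)\le P'+\frac1{\pi(N-1)s^2}.$$
We also have $2(|\psi|^2,m_Y)\le\|\psi\|_4^4+(m_Y,m_Y)$ and $P\le P'+1/(\pi Ns^2)$. Together these give
$$P\le\mathsf E_Y\|\psi\|_4^4+\frac1{Ns^2}\le CJ+\frac1{Ns^2}. \tag{17}$$

The third estimate is a local form of the three-particle Hardy inequality (compare [20]). For a triple $(i,j,k)$ put $S=r_{ij}+r_{ik}$, so that $S^2\ge4r_{ij}r_{ik}$. Consider the vector field with components
$$\xi_j=\frac{e^{-S/s}}{S}\,\frac{x_j-x_i}{r_{ij}},\qquad\xi_k=\frac{e^{-S/s}}{S}\,\frac{x_k-x_i}{r_{ik}}.$$
Its divergence is
$$e^{-S/s}\Big(\frac1{r_{ij}r_{ik}}-\frac2{S^2}-\frac2{sS}\Big)\ge\theta_{ij}\theta_{ik}\Big(\frac1{4r_{ij}r_{ik}}-\frac1{s^2}\Big).$$
Integrate against $|\Psi|^2$, use (11), and sum over triples:
$$\frac T4\le\frac1{s^2}\Big\langle{\sum}'\theta_{ij}\theta_{ik}\Big\rangle+4{\sum}'\int\frac{\theta_{ij}\theta_{ik}}{S}|\Psi||D_j\Psi|+4\Big\langle{\sum}'\frac{\theta_{ij}\theta_{ik}}{S}|A_j|\Big\rangle.$$

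By (15) the first term on the right is at most $C\kappa N^3P$. By the Schwarz inequality and (15), the second is at most $C(Tn^2NJ)^{1/2}$. In the third we use $|A_j|\le C|\alpha|\sum_{l\ne j}\theta_{jl}/r_{jl}$. For $l\ne i$, bound $1/S$ by $1/r_{ij}$ and sum over $k$, which gives $C|\alpha|nT$. For $l=i$, bound $1/S$ by $1/r_{ik}$, which gives $C|\alpha|T$. Since $T$ is finite and $|\alpha|n\le C\kappa$ is small, we obtain
$$T\le CN^3(\kappa^2J+\kappa P). \tag{18}$$

We now decompose an arbitrary normalized regular state into dilute ones. (A localization in the logarithm of the energy plays a similar role in [8].) Let $\Lambda(x_1,\dots,x_N)$ be the smallest radius of a closed disc containing $n+1$ particles. This function is symmetric and Lipschitz, with $|\nabla\Lambda|\le1$. Put $s_\ell=2^{-\ell}N^{-9/20}$ for $\ell\ge0$. Choose a smooth partition $\sum_\ell\chi_\ell(\Lambda)^2=1$ with $0\le\chi_\ell\le1$ and $|\chi_\ell'|\le C/\Lambda$. We take $\chi_0$ supported in $(s_0,\infty)$, and $\chi_\ell$ supported in $(s_\ell,4s_\ell)$ for $\ell\ge1$.

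Write $\chi_\ell\Psi=\sqrt{p_\ell}\,\Psi_\ell$ with $\Psi_\ell$ normalized, so that $\sum p_\ell=1$. Each $\Psi_\ell$ is regular and dilute at scale $s_\ell$. The standard localization identity applied to (3) gives
$$q_0[\Psi]=\sum_\ell p_\ell\,q_0[\Psi_\ell]-\tfrac12\Big\langle\sum_\ell|\nabla\chi_\ell|^2\Big\rangle\ge\sum_\ell p_\ell\big(q_0[\Psi_\ell]-Cs_\ell^{-2}\big).$$
The sums converge because $\Lambda^{-2}\le4\sum'1/(r_{ij}r_{ik})$.

For $\ell\ge1$ some disc of radius $4s_\ell$ holds more than $n$ particles, so
$$P_\ell\ge c\kappa^2/s_\ell^2. \tag{19}$$
Hence $1/(Ns_\ell^2)\le C\varepsilon^2P_\ell$, and (17) gives $P_\ell\le CJ_\ell$. For $\ell=0$ we have $1/(Ns_0^2)=\varepsilon$. In all cases, using (18),
$$P_\ell\le C(J_\ell+1),\qquad\frac1{Ns_\ell^2}+\frac{T_\ell}{N^3}\le C\varepsilon(J_\ell+1). \tag{20}$$
Let a bar denote the average over $\ell$, with weights $p_\ell$, and over $Y$. Then (14) becomes
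$$q_0[\Psi]/N\ge\tfrac12\overline J+\pi\gamma\overline P-C\varepsilon(\overline J+1). \tag{21}$$
For $\gamma\ge0$ we may drop $\overline P$. For $\gamma<0$ we bound it using (17), (16) and the sharp inequality (5). The result is
$$q_0[\Psi]/N\ge\Big[\tfrac12\min\Big(1,\,1+\frac{\gamma}{\gamma_*}\Big)-C\varepsilon\Big]\overline J-C\varepsilon. \tag{22}$$
If $\gamma\ge-\gamma_*+C\varepsilon$ with $C$ large enough, the bracket is positive. Then $q_0$ is bounded below, and by scaling $q_0\ge0$.

It remains to close the form. A circumradius is at least half the longest side of its triangle. Separating triangles smaller and larger than $s_\ell$, we find from (20) and (22), with $N$-dependent constants,
$$\langle W\rangle\le C\sum_\ell p_\ell\big(T_\ell+N^3s_\ell^{-2}\big)\le C_N(q_0+1).$$
Thus $q_0\le q_F\le C_N(q_0+1)$. The form $q_F$ is closable, since its weight is continuous and positive outside a closed null set. So $q_0$ and $q$ are closable, and (i) is proved.

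The operator $H$ also has compact resolvent. Indeed, states with bounded $q$ are confined by the trap and are bounded in $H^1_{\rm loc}$ away from collisions. The probability of $r_{12}<r$ is at most $Cr\,\overline{\|\psi\|_4^2}\le Cr\,\overline J^{1/2}$, so it is uniformly small. Rellich's theorem then gives compactness.

We turn to the symmetry. Introduce the hyperradius $R=\sqrt I$, as in [1,21]. Since $F$ and $W$ are homogeneous,
$$q_0=\frac12\int_0^\infty R^{d-1}\Big(\|\partial_R\Phi\|^2+R^{-2}a[\Phi(R\,\cdot)]\Big)dR,\qquad d=2N+\gamma(N-1).$$
Here the norm is that of $L^2(F^2)$ on the unit sphere, and $a[\Theta]=\int F^2(|\nabla\Theta|^2-\alpha^2W|\Theta|^2)$ is the angular form. Apply the preceding two paragraphs to a fixed radial bump multiplied by $\Theta$. This shows that $a$ is semibounded and closable, with discrete eigenvalues $a_\nu$.

Since $d>2$, functions vanishing near $R=0$ form a core. Expanding in the angular eigenfunctions therefore gives
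$$H=\bigoplus_\nu\Big(-\frac12\partial_R^2+\frac{\sigma_\nu^2-1/4}{2R^2}+\frac12\omega_0^2R^2\Big),\qquad\sigma_\nu^2=a_\nu+\frac{(d-2)^2}{4}, \tag{23}$$
with the Friedrichs condition at $R=0$. Positivity of $q_0$ and the sharpness of Hardy's inequality imply $\sigma_\nu^2\ge0$.

Each summand is a singular oscillator. Its spectrum is (6), and it carries the lowest-weight representation of SO(2,1), or rather of its covering group, with weight $(1+\sigma_\nu)/2$ [22]. The generators $H_0$, $I$ and the dilation act only on $R$, so they are exactly those of [1]. This proves (ii). In particular, $\langle I\rangle$ oscillates without damping at exactly $2\omega_0$ in every state of finite energy.

Next we identify the limit. Fix $\gamma>-\gamma_*$ and let $q[\Psi]\le N(e_\gamma+\zeta)$. By density we may assume that $\Psi$ is regular. By (22), $\overline J$ and $\overline{\|x\psi\|_2^2}$ are bounded. Eqs. (21) and (16) then give
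$$q[\Psi]/N\ge\tfrac12\overline{\|\nabla\varphi\|_2^2}+\tfrac12\omega_0^2\,\overline{\|x\varphi\|_2^2}+\pi\gamma\overline P-C\varepsilon. \tag{24}$$
The pieces with $\ell\ge1$ carry little weight. By (19),
$$\|(1-\chi_0)\Psi\|^2\le\sum_{\ell\ge1}p_\ell\le Cs_0^2\kappa^{-2}\overline P\le C\varepsilon. \tag{25}$$
The one-particle density matrix of $\Psi_0$ is exactly $\mathsf E_Y|\psi\rangle\langle\psi|$.

For $\gamma<0$ we insert $\overline P\le\overline{\|\varphi\|_4^4}+C\varepsilon$ into (24) and obtain
$$q[\Psi]/N\ge\overline{\mathcal E(\varphi)}-C\varepsilon\ge e_\gamma-C\varepsilon.$$
This is the lower bound in (7), and it also shows that $\overline{\mathcal E(\varphi)-e_\gamma}\le\zeta+C\varepsilon$. By (5) and the confinement, minimizing sequences of $\mathcal E$ are compact in $L^2\cap L^4$. Hence the mean $L^2$ distance from $\varphi$ to the set of minimizers tends to zero. By (16) and (25), $\Gamma$ lies within $C\varepsilon^{1/2}$ of $\overline{|\varphi\rangle\langle\varphi|}$ in trace norm. This proves (iii) for attraction.

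For $\gamma\ge0$ let $\rho=u^2$, where $u$ is the minimizer; $\rho$ is bounded and Lipschitz. We use Onsager's positivity argument, $(m-\rho,m-\rho)\ge0$ with $m=N^{-1}\sum_i\delta_{x_i}$. Together with (16) and $s_\ell\le\varepsilon$ it gives
$$\overline P\ge2\,\overline{\int\rho|\varphi|^2}-\int\rho^2-C\varepsilon.$$
The positive function $u$ is the ground state of $-\frac12\Delta+\frac12\omega_0^2|x|^2+2\pi\gamma\rho$, with eigenvalue $\mu=e_\gamma+\pi\gamma\int\rho^2$ and a gap $c$ above it. Writing $\Pi=1-|u\rangle\langle u|$, we get from (24)
$$q[\Psi]/N\ge e_\gamma+c\,\overline{\|\Pi\varphi\|_2^2}-C\varepsilon.$$
Finally, by (16) and (25), $\operatorname{Tr}\Pi\Gamma\le4\,\overline{\|\Pi\varphi\|_2^2}+C\varepsilon$. This gives (7) and (8), and completes (iii).

The breathing solutions now follow from the symmetry. Let $\tau(t)=\int_0^tdt'/\lambda(t')^2$. The transformation $U_t^{\otimes N}$ acts only on $R$. On each summand of (23) it is the known scaling transformation of the singular oscillator [23], which carries solutions with frequency $\omega_0$ into solutions with frequency $\Omega(t)$. The exact many-body solution is therefore
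$$\Psi(t)=U_t^{\otimes N}e^{-iH\tau(t)}\Psi,$$
while $e^{-i\mu\tau}U_tu$ solves the GP equation in the same trap, with $\mu$ the chemical potential of $u$ [2]. The state $e^{-iH\tau}\Psi$ has the same energy as $\Psi$, so (iii) applies to it for every $\tau$. Conjugation by $U_t$ changes neither overlaps nor trace distances. This proves (iv).

In a static trap $\lambda^2=\cosh\beta+\sinh\beta\cos(2\omega_0t+\vartheta)$, which gives the pulsating solutions of [1]. For repulsion we thus have
$$\sup_{t,\,\beta}\big[1-\langle U_tu,\Gamma(t)\,U_tu\rangle\big]\le C(\zeta+N^{-1/10}). \tag{26}$$

Perturbation theory provides an independent check of (7). Without the $W$ term the ground state is $Fe^{-\omega_0I/2}$, with energy $\omega_0d/2$. At large $N$ and order $\gamma^2$, the $W$ term adds $-\frac12\gamma^2\int\rho_0|K*\rho_0|^2$ per particle, where $\rho_0$ is the oscillator density. The sum is
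$$\omega_0\Big(1+\frac\gamma2-\frac{\gamma^2}{2}\ln\frac43\Big).$$
Expanding (4) in oscillator states gives $\omega_0\big(1+\gamma/2-\gamma^2\sum_{k\ge1}4^{-k}/2k\big)$, which is the same.

In summary, the hidden symmetry of the 2D GP theory can survive quantization. A pair potential of relative order $1/N$ cancels the anomaly exactly, and the two examples of [1] become one system seen at finite and at infinite $N$. The attractive theory exists up to $N|g|=2\pi\gamma_*\approx5.85$, the Townes value.

We have derived the time-dependent GP equation only for the scaling solutions of the minimizers, not for arbitrary initial condensates. The exponent $1/10$ is presumably not optimal.

Ordinary short-range atoms do not have the required tail, and for them the shift of [3] remains. The tail is weak, however: for $g=0.1$ its coefficient is $\alpha^2=(g/2\pi)^2\approx2.5\times10^{-4}$. Eq. (1) suggests that an engineered repulsion of this size, extending across the cloud, would tune the anomalous shift through zero. A quantitative theory of such a compensation in the presence of a finite core is left open.
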